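\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{i\partial\bar\partial}

\begin{document}

\title[Mumford's conjecture via smooth metrics]{Rationally connected fourfolds --\\ Mumford's conjecture via smooth metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a complex projective manifold with a minimal model carries a nonzero holomorphic covariant tensor. This contains the theorem of Lazi\'c and Peternell on fourfolds, with no distinction of cases and no restriction on the numerical dimension.
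\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complex projective manifold is called \emph{rationally connected} when a general pair of its points lies on a rational curve. Such a manifold has no nonzero holomorphic covariant tensors of positive degree, and Mumford predicted that this property detects rational connectedness, see \cite[Conjecture IV.3.8.1]{Kol96}.

\begin{con}\label{con:mumford}
A projective manifold $X$ with $H^0\big(X,(\Omega^1_X)^{\otimes m}\big)=0$ for every $m\geq1$ is rationally connected.
\end{con}

Koll\'ar, Miyaoka and Mori \cite{KMM92} proved this up to dimension $3$. By means of the MRC fibration, the problem reduces to the following existence statement.

\begin{con}\label{con:tensor}
If the canonical bundle of a projective manifold $X$ is pseudoeffective, then $H^0\big(X,(\Omega^1_X)^{\otimes m}\big)\neq0$ for some $m\geq1$.
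\end{con}

The main theorem of Lazi\'c and Peternell \cite[Theorem 1.4]{LP17} confirms Conjecture \ref{con:tensor} for fourfolds whose numerical dimension $\nu=\nu(X,K_X)$ is different from $2$. Each value of $\nu$ has its own proof. For $\nu=4$ the variety is of general type, and for $\nu=0$ one applies Nakayama's abundance theorem. The other two cases are treated on a minimal model. The case $\nu=3$ depends on Miyaoka's inequality for $c_2$. The case $\nu=1$ depends on the nonvanishing theorem \cite[Theorem 6.7]{LP18}, and through it on the birational stability of the cotangent bundle, on the divisorial Zariski decomposition, and on the Hard Lefschetz theorem for singular metrics \cite{DPS01}.

The purpose of this paper is to replace all of this by one argument, in which $\nu$ does not appear.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective fourfold with $K_X$ pseudoeffective. Then
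$$H^0\big(X,(\Omega^1_X)^{\otimes m}\big)\neq0\quad\text{for some }m\geq1.$$
\end{thm}

As in \cite{LP17}, we use that fourfolds have minimal models. The dimension plays no further role:

\begin{thm}\label{thm:general}
Conjecture \ref{con:tensor} holds for every projective manifold which has a minimal model.
\end{thm}

The proof has two steps, and all metrics which we put on line bundles are smooth. In Section \ref{sec:metrics} we show that the Bergman metrics $he^{-\varphi_j}$ which approximate a nef canonical class satisfy
\begin{equation}\label{eq:intro}
\sup_j\int_X e^{-k\varphi_j}\,dV<\infty\quad\text{for every }k\geq1
\end{equation}
along a subsequence. This takes one application of H\"ormander's estimate. In Section \ref{sec:tensors}, the bound \eqref{eq:intro} and the Bochner formula show that a manifold without tensors would have $\chi(X,\OO_X)=0$, whereas Hodge symmetry gives $\chi(X,\OO_X)=1$. The only other inputs are Kawamata--Viehweg vanishing and the compactness of families of quasi-plurisubharmonic functions.

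\medskip

We next explain the relation to recent work. The preprints \cite{OAI26b,OAI26c} announce the nonvanishing $\kappa(X,K_X)\geq0$ for fourfolds and in all dimensions, respectively. This is stronger than Conjecture \ref{con:tensor}, and the proofs are far longer.

The work closest to this paper is \cite[Theorem 1.1]{OAI26a}, revisited by Cao and P\u{a}un in \cite{CP26}: a metric with minimal singularities on a nef klt adjoint bundle has zero Lelong numbers. It is applied in \cite{OAI26a} to fourfolds with $\chi(X,\OO_X)\neq0$, and together with Skoda's integrability theorem and \cite{DPS01} it also implies Theorem \ref{thm:general}. Our contribution is therefore the proof and not the statement. We take a key idea from \cite{OAI26a}: one cuts off a section of $mK_X+A$ along a level set of a difference of two weights, corrects it by solving a $\dbar$-equation, and estimates the $L^{2/m}$-norm of the result by H\"older's inequality. Such norms go back to \cite{NS68,Tsu11}.

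The simplification is that we compare two Bergman weights with each other, instead of comparing a section with a singular limit metric, and that we obtain \eqref{eq:intro} directly from an inequality of the form
$$\lambda_j\leq\tfrac12\lambda_j+\text{const}.$$
This replaces the argument by contradiction with an extremal section at a point of positive Lelong number. It makes metrics with minimal singularities, their regularization, weak limits of solutions of $\dbar$-equations and Skoda's theorem unnecessary. Moreover, as the outcome is a sequence of smooth metrics, ordinary Hodge theory takes the place of the Hard Lefschetz theorem of \cite{DPS01} and of the equisingular approximation behind it. This last step follows the method of Enoki and Takegoshi \cite{Eno93,Tak97}. The use of the Euler characteristic to produce twisted forms comes from \cite[\S2.7]{DPS01}, \cite{Ver10} and \cite{LP18}.

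No theorem from the papers just discussed is used in the proofs of Theorems \ref{thm:main} and \ref{thm:general}.

\section{Preliminaries}\label{sec:prelim}

All varieties are complex, irreducible and of positive dimension, unless stated otherwise. A \emph{minimal variety} is a normal projective variety $Z$ with terminal singularities such that $K_Z$ is nef. Of a \emph{minimal model} of $X$ we only need that it is a minimal variety birational to $X$. The existence of flips \cite[Corollary 1.4.1]{BCHM10} and the termination of terminal flips up to dimension $4$ \cite[Theorem 5-1-15]{KMM87} give:

\begin{thm}\label{thm:mmp}
A projective manifold of dimension at most $4$ with pseudoeffective canonical bundle has a minimal model.
\end{thm}

Nefness will enter only through the following standard fact.

\begin{lem}\label{lem:free}
Let $Z$ be a minimal variety of dimension $n$, let $H$ be a very ample divisor on $Z$, and let $m\geq1$ be such that $mK_Z$ is Cartier. Then $mK_Z+(n+1)H$ is basepoint free.
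\end{lem}

\begin{proof}
For $1\leq q\leq n$, the Cartier divisor $mK_Z+(n+1-q)H$ is the sum of $K_Z$ and an ample $\Q$-divisor, so its $q$-th cohomology is zero by Kawamata--Viehweg vanishing \cite[Theorem 1-2-5]{KMM87}. Now apply Castelnuovo--Mumford regularity \cite[Theorem 1.8.5]{Laz04}.
\end{proof}

We normalize curvature forms so that, if a metric $h$ on a line bundle has curvature $\Theta$, then $he^{-\varphi}$ has curvature $\Theta+\ddbar\varphi$. A metric on a $\Q$-divisor is a root of a metric on a Cartier multiple. A quasi-plurisubharmonic function $\psi\not\equiv-\infty$ is \emph{$\omega$-psh} if $\omega+\ddbar\psi\geq0$. We need two classical analytic results; for the first one see \cite[Proposition 2.7]{GZ05}.

\begin{lem}\label{lem:compact}
On a compact K\"ahler manifold $(X,\omega)$, the $\omega$-psh functions $\psi$ with $\sup_X\psi=0$ form a compact subset of $L^1(X)$.
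\end{lem}

The second one is H\"ormander's estimate. Recall that for an $(n,0)$-form $u$ with values in a hermitian line bundle on an $n$-fold, the measure $|u|^2dV$ does not depend on the K\"ahler metric used to define it.

\begin{thm}\label{thm:hormander}
Let $U$ be a Stein manifold of dimension $n$, and let $F$ be a line bundle on $U$ with a smooth metric of curvature $\Theta>0$. Let $s$ be a holomorphic $F$-valued $n$-form, and let $g$ be a smooth real function such that $i\partial g\wedge\dbar g\leq b\,\Theta$ for a measurable function $b\geq0$ with $\int_Ub|s|^2dV<\infty$. Then there is a holomorphic $F$-valued $n$-form $\sigma$ such that
$$\int_U|gs-\sigma|^2\,dV\leq\int_Ub\,|s|^2\,dV.$$
\end{thm}

This is \cite[Theorem VIII.6.1]{Dem} for the equation $\dbar u=\dbar g\wedge s$ and the K\"ahler metric $\Theta$, with $\sigma=gs-u$. Indeed, the assumption on $g$ says that $|\dbar g|^2_\Theta\leq b$.

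\begin{rem}\label{rem:tensor}
(1) On a manifold $X$ of dimension $n$, antisymmetrization embeds $\Omega^p_X\otimes\OO_X(kK_X)$ into $(\Omega^1_X)^{\otimes(p+nk)}$ for all $p,k\geq0$.

(2) A dominant rational map $X\dashrightarrow W$ of projective manifolds is defined in codimension $1$ and is generically smooth. Hence pullback embeds $H^0\big(W,(\Omega^1_W)^{\otimes m}\big)$ into $H^0\big(X,(\Omega^1_X)^{\otimes m}\big)$. In particular, these spaces are birational invariants.
\end{rem}

\section{Smooth metrics on minimal models}\label{sec:metrics}

The goal of this section is the following estimate.

\begin{thm}\label{thm:metrics}
Let $Z$ be a minimal variety of dimension $n$, let $\pi\colon X\to Z$ be a projective resolution which is an isomorphism over $Z_{\mathrm{reg}}$, and set $L=\pi^*K_Z$. Then there exist a K\"ahler form $\omega$ on $X$, a smooth metric $h$ on $L$ with curvature $\theta$, an infinite set $J$ of positive integers, and smooth functions $\varphi_j$ for $j\in J$ which are uniformly bounded from above, such that
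$$\theta+\ddbar\varphi_j\geq-\frac1j\,\omega\qquad\text{and}\qquad\sup_{j\in J}\int_Xe^{-k\varphi_j}\,dV_\omega<\infty$$
for every positive integer $k$.
\end{thm}

We first fix notation. Set $X^\circ=\pi^{-1}(Z_{\mathrm{reg}})$. As $Z$ is terminal, we have $K_X=L+E$ for an effective $\Q$-divisor $E$ supported outside of $X^\circ$. Fix $r\geq1$ such that $rK_Z$ is Cartier. \emph{In this section, $m$ and $j$ denote positive multiples of $r$.} Let $H$ be very ample on $Z$ and set $A=(n+1)\pi^*H$. By Lemma \ref{lem:free}, the space
$$V_m=H^0\big(X,\OO_X(mL+A)\big)$$
has no base points.

Choose any smooth metric $h$ on $L$, and let $\theta$ be its curvature. The Fubini--Study metric induces a metric $h_A$ on $A$, whose curvature $\eta$ is semipositive on $X$ and positive on $X^\circ$. Sections of $mL+A$ are always measured with $h^mh_A$. Choose a K\"ahler form $\omega$ with $\omega\geq\eta$ and $\omega\geq\theta+\eta$, and set $\theta_m=\theta+\eta/m$. Then
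$$\theta_j\leq\theta_m\leq\omega\quad\text{for }j\geq m.$$

On $X^\circ$ we have $L=K_X$. Therefore $h$ defines a volume form $\mu=i^{n^2}\tau\wedge\bar\tau/|\tau|_h^2$ on $X^\circ$, where $\tau$ is any local generator of the canonical bundle. Write $\mu=f\,dV_\omega$. Locally on $X$, the function $f$ is a smooth positive multiple of $|z|^{2/r}$, where $z$ is a local equation of $rE$. Consequently,
\begin{equation}\label{eq:density}
f\text{ is bounded, and }f^{-1/a}\in L^1(X)\text{ for some integer }a\geq1.
\end{equation}
We multiply $h$ by a constant to achieve $\mu(X)=1$. Finally, set
$$\psi_s=\frac1m\log|s|^2\ \text{ for }s\in V_m,\qquad B_m=\Big\{s\in V_m\ \Big|\ \int_X|s|^{2/m}d\mu\leq1\Big\}.$$
If $s\neq0$, then $\theta_m+\ddbar\psi_s\geq0$, and in particular $\psi_s$ is $\omega$-psh.

Up to a constant, the functions in Theorem \ref{thm:metrics} are the Bergman weights of the spaces $V_m$.

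\begin{lem}\label{lem:bergman}
There are a constant $c>0$ and smooth functions $\varphi_m$ on $X$ such that for all $m$ we have
$$\theta_m+\ddbar\varphi_m\geq0,\qquad0\leq\sup_X\varphi_m\leq c,\qquad\psi_s+1\leq\varphi_m\ \text{ for all }s\in B_m.$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:compact} and since $f$ is bounded, there is $c_0\geq0$ such that $\sup_X\psi\leq c_0+\int_X\psi\,d\mu$ for every $\omega$-psh function $\psi$. If $0\neq s\in B_m$, then $\int_X\psi_s\,d\mu\leq0$ by Jensen's inequality. Hence
\begin{equation}\label{eq:sup}
|s|^2\leq e^{mc_0}\quad\text{for all }s\in B_m.
\end{equation}
Let $s_1,\dots,s_N$ be an orthonormal basis of $V_m$ in $L^2(\mu)$. The function $P_m=\sum|s_\ell|^2$ is smooth and positive, and $P_m(x)$ is the maximum of $|s(x)|^2$ over the $L^2(\mu)$-unit ball of $V_m$. This ball lies in $B_m$ by H\"older's inequality, so \eqref{eq:sup} gives
$$1\leq N=\int_XP_m\,d\mu\leq\sup_XP_m\leq e^{mc_0}.$$
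Moreover, for $s\in B_m$ we have $|s|^2\leq P_m\int_X|s|^2d\mu\leq e^{mc_0}P_m$, again by \eqref{eq:sup}. We may thus take $\varphi_m=\frac1m\log P_m+c_0+1$ and $c=2c_0+1$.
\end{proof}

The next lemma splits a section into a part which is small when $\varphi_j$ is close to $\varphi_m$, and a part whose norm with the weight $e^{-k\varphi_j}$ is bounded independently of $j$. Its proof adapts the cutoff construction of \cite[\S2]{OAI26a}.

\begin{lem}\label{lem:split}
For every positive integer $k$ there is a constant $C$ with the following property. If $j\geq m>k+2$ and $s\in B_m$, then there exists $\sigma\in V_m$ such that
$$\Big(\int_X|\sigma|^{2/m}d\mu\Big)^m\leq C\int_X|\varphi_m-\varphi_j|\,d\mu\quad\text{and}\quad\int_X|s-\sigma|^2e^{-k\varphi_j}d\mu\leq Ce^{mc}.$$
\end{lem}

\begin{proof}
We may assume that $s\neq0$. Set
$$\psi=\psi_s,\quad\varphi=\varphi_j,\quad w=\psi-\varphi,\quad p=m-k-2,\quad\delta=\mu(\{w>0\}).$$
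By Lemma \ref{lem:bergman} we have $\psi\leq c$ and $\varphi\leq c$, and $\varphi_m-\varphi_j>1$ wherever $w>0$. Hence
\begin{equation}\label{eq:delta}
\delta\leq\int_X|\varphi_m-\varphi_j|\,d\mu.
\end{equation}
The constants $C_1$ and $C_2$ below depend only on $k$ and $c$.

\medskip

\emph{Step 1: construction of $\sigma$.}
Let $U\subseteq X^\circ$ be a nonempty affine open set on which $s$ has no zeros. It has full measure, and $\psi$ is smooth on it. Over $U$, sections of $mL+A$ are $n$-forms with values in $F=(m-1)K_X+A$. We equip $F$ with the smooth metric $h^{m-1}h_Ae^{-\Phi}$, where
$$\Phi=p\psi+k\varphi+\log(e^\psi+e^\varphi).$$
By the definition of $\mu$, the measure attached in Theorem \ref{thm:hormander} to a section $u$ of $mL+A$ is then $|u|^2e^{-\Phi}d\mu$. Set $t=e^w/(1+e^w)$. Since $p+k+1=m-1$, the curvature of $F$ is
\begin{align*}
\Theta&=(m-1)\theta+\eta+\ddbar\Phi\\
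&=\frac\eta m+(p+t)(\theta_m+\ddbar\psi)+(k+1-t)(\theta_m+\ddbar\varphi)+t(1-t)\,i\partial w\wedge\dbar w\\
&\geq\frac\eta m+t(1-t)\,i\partial w\wedge\dbar w.
\end{align*}
Here we used $\theta_m\geq\theta_j$. In particular, $\Theta>0$ on $U$.

Fix a smooth function $\gamma\colon\R\to[0,1]$ with $|\gamma'|\leq2$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and set $g=\gamma\circ w$. Then $dg$ vanishes outside of the set $S=\{0<w<1\}$, and $\mu(S)\leq\delta$. On $S$ we have $t(1-t)\geq1/6$, hence $i\partial g\wedge\dbar g\leq24\,\Theta$, and also
\begin{equation}\label{eq:strip}
|s|^2e^{-\Phi}=\frac{e^{(k+2)\psi-k\varphi}}{e^\psi+e^\varphi}\leq e^{\psi+kw}\leq e^{c+k}.
\end{equation}
Theorem \ref{thm:hormander}, with $b=24$ on $S$ and $b=0$ elsewhere, yields a holomorphic section $\sigma$ of $mL+A$ over $U$ with $\int_U|gs-\sigma|^2e^{-\Phi}d\mu\leq24e^{c+k}\delta$. As $e^\psi+e^\varphi\leq2e^c$, we get
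\begin{equation}\label{eq:key}
\int_U|gs-\sigma|^2e^{-p\psi-k\varphi}\,d\mu\leq C_1\delta.
\end{equation}

\emph{Step 2: the first inequality.}
The function $|gs|^2e^{-p\psi}=g^2e^{(k+2)\psi}$ is at most $e^{(k+2)c}$, and it vanishes where $w\leq0$. Together with \eqref{eq:key} and $\varphi\leq c$, this gives
$$\int_U|\sigma|^2e^{-p\psi}\,d\mu\leq C_2\delta.$$
Since $\psi\leq c$, the section $\sigma$ is square integrable with respect to $\mu$, so it extends holomorphically to $X^\circ\simeq Z_{\mathrm{reg}}$. By normality it extends to a section of $mK_Z+(n+1)H$ on $Z$, and thus $\sigma\in V_m$. As $\frac1m+\frac pm+\frac{k+1}m=1$, H\"older's inequality shows that
$$\Big(\int_X|\sigma|^{2/m}d\mu\Big)^m\leq\Big(\int_U|\sigma|^2e^{-p\psi}d\mu\Big)\Big(\int_Xe^\psi d\mu\Big)^p\mu(X)^{k+1}\leq C_2\delta,$$
where we used $s\in B_m$. We conclude by \eqref{eq:delta}.

\medskip

\emph{Step 3: the second inequality.}
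Write $s-\sigma=(1-g)s+(gs-\sigma)$. Wherever $g\neq1$ we have $w<1$, and therefore
$$|(1-g)s|^2e^{-k\varphi}=(1-g)^2e^{(m-k)\psi+kw}\leq e^{mc+k}.$$
On the other hand, \eqref{eq:key} together with $\psi\leq c$ and $\delta\leq1$ gives
$$\int_U|gs-\sigma|^2e^{-k\varphi}d\mu\leq C_1e^{mc}.$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metrics}]
The functions $\varphi_j$ from Lemma \ref{lem:bergman} satisfy $\varphi_j\leq c$ and $\theta+\ddbar\varphi_j\geq-\eta/j\geq-\omega/j$. They are $\omega$-psh and their suprema lie in $[0,c]$. By Lemma \ref{lem:compact}, a subsequence $(\varphi_j)_{j\in J}$ converges in $L^1(X)$, hence in $L^1(\mu)$.

Fix $k$, and let $C$ be as in Lemma \ref{lem:split}. Fix $m\in J$ with $m>k+2$ so large that
$$C\int_X|\varphi_m-\varphi_j|\,d\mu\leq\frac14\quad\text{for all }j\in J\text{ with }j\geq m.$$
For these $j$ and for $s\in V_m$, set
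$$\|s\|_j^2=\int_X|s|^2e^{-k\varphi_j}d\mu\qquad\text{and}\qquad\lambda_j=\sup_{s\in B_m}\|s\|_j.$$
Each $\lambda_j$ is finite, by \eqref{eq:sup} and because $\varphi_j$ is smooth. Given $s\in B_m$, let $\sigma$ be as in Lemma \ref{lem:split}. The first inequality of that lemma says that $2\sigma\in B_m$, so the second one gives
$$\|s\|_j\leq\|\sigma\|_j+\|s-\sigma\|_j\leq\tfrac12\lambda_j+(Ce^{mc})^{1/2}.$$
Taking the supremum over $s\in B_m$, we obtain $\lambda_j^2\leq4Ce^{mc}$. We apply this to the orthonormal basis $s_1,\dots,s_N\in B_m$ from the proof of Lemma \ref{lem:bergman}, and get
$$\min_XP_m\cdot\int_Xe^{-k\varphi_j}d\mu\leq\sum_{\ell=1}^N\|s_\ell\|_j^2\leq4NCe^{mc}.$$
Since $m$ is fixed and $\min_XP_m>0$, this proves that $\sup_{j\in J}\int_Xe^{-k\varphi_j}d\mu$ is finite, for every $k$.

It remains to replace $\mu$ by $dV_\omega$. With $a$ as in \eqref{eq:density}, H\"older's inequality gives
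$$\Big(\int_Xe^{-k\varphi_j}dV_\omega\Big)^{a+1}\leq\Big(\int_Xe^{-(a+1)k\varphi_j}d\mu\Big)\Big(\int_Xf^{-1/a}dV_\omega\Big)^a,$$
and the right hand side is bounded independently of $j\in J$.
\end{proof}

\begin{rem}
The argument does not apply to an arbitrary nef divisor $L$. It is because $L=K_X$ on $X^\circ$ that the coefficients in $\Phi$ add up to $m-1$, and this is what makes the bound \eqref{eq:strip} independent of $m$, $j$ and $s$.
\end{rem}

\section{Holomorphic tensors}\label{sec:tensors}

To pass from Theorem \ref{thm:metrics} to tensors, we need only the following weak form of the Hard Lefschetz theorem; compare \cite{Eno93,Tak97}.

\begin{pro}\label{pro:bochner}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $G$ be a line bundle on $X$ with a smooth metric $h_G$. Let $(u_j)$ be a sequence of smooth functions, uniformly bounded from above, such that $\sup_j\int_Xe^{-u_j}dV_\omega<\infty$. Assume that the curvature $\Theta_j$ of $h_j=h_Ge^{-u_j}$ satisfies $\Theta_j\geq-\varepsilon_j\omega$ for positive numbers $\varepsilon_j\to0$. Then for $0\leq q\leq n$,
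$$H^0\big(X,\Omega_X^{n-q}\otimes G\big)=0\quad\text{implies}\quad H^q\big(X,\Omega^n_X\otimes G\big)=0.$$
\end{pro}

\begin{proof}
Let $\|\cdot\|$ and $\|\cdot\|_j$ be the $L^2$-norms on $G$-valued forms defined by $h_G$ and by $h_j$. We write $\lesssim$ for an inequality up to a factor independent of $j$. The upper bound on $u_j$ gives $\|\cdot\|\lesssim\|\cdot\|_j$.

Fix a class in $H^q(X,\Omega_X^n\otimes G)$, and let $\beta$ and $\beta_j$ be the $(n,q)$-forms in this class which are harmonic for $h_G$ and for $h_j$, respectively. A harmonic form has the least norm in its class, hence
\begin{equation}\label{eq:harmonic}
\|\beta\|\leq\|\beta_j\|\qquad\text{and}\qquad\|\beta_j\|_j^2\leq\|\beta\|_j^2\leq\sup_X|\beta|^2\int_Xe^{-u_j}dV_\omega\lesssim1.
\end{equation}

Let $*$ be the complex linear Hodge operator of $\omega$. Then $\alpha_j=*\beta_j$ is a smooth section of $\Omega_X^{n-q}\otimes G$ with the same pointwise norm as $\beta_j$. The $(1,0)$-part $D_j'$ of the Chern connection of $h_j$ has adjoint $-{*}\dbar{*}$, and $D_j'\beta_j=0$ for reasons of degree. Therefore the Bochner--Kodaira--Nakano identity \cite[\S VII.1]{Dem} for the harmonic form $\beta_j$ reads
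$$0=\|\dbar\alpha_j\|_j^2+\big\langle[\Theta_j,\Lambda_\omega]\beta_j,\beta_j\big\rangle_j.$$
On $(n,q)$-forms, each eigenvalue of $[\Theta_j,\Lambda_\omega]$ is a sum of $q$ eigenvalues of $\Theta_j$. Thus
\begin{equation}\label{eq:bochner}
\|\dbar\alpha_j\|_j^2\leq q\varepsilon_j\|\beta_j\|_j^2.
\end{equation}

Now assume that $H^0(X,\Omega_X^{n-q}\otimes G)=0$. Then the $\dbar$-Laplacian of the fixed metric $h_G$ on sections of $\Omega_X^{n-q}\otimes G$ has trivial kernel, so its least eigenvalue is positive, and $\|\alpha_j\|\lesssim\|\dbar\alpha_j\|$. Combining this with \eqref{eq:harmonic} and \eqref{eq:bochner}, we find
$$\|\beta\|^2\leq\|\beta_j\|^2=\|\alpha_j\|^2\lesssim\|\dbar\alpha_j\|^2\lesssim\|\dbar\alpha_j\|_j^2\lesssim\varepsilon_j.$$
Letting $j\to\infty$ gives $\beta=0$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
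By Theorem \ref{thm:mmp} it suffices to prove Theorem \ref{thm:general}. Let $Z$ be a minimal model of $X$ and let $n=\dim X$. By Remark \ref{rem:tensor}(2), we may replace $X$ by a resolution $\pi\colon X\to Z$ as in Theorem \ref{thm:metrics}. Set $L=\pi^*K_Z$, and fix $r\geq1$ such that $rK_Z$ is Cartier.

Suppose that $H^0\big(X,(\Omega^1_X)^{\otimes m}\big)=0$ for every $m\geq1$. Then $X$ has no nonzero holomorphic forms of positive degree, so $\chi(X,\OO_X)=1$ by Hodge symmetry.

Let $k$ be a positive multiple of $r$. Since $K_X-L$ is effective, Remark \ref{rem:tensor}(1) gives
$$H^0\big(X,\Omega_X^{n-q}\otimes\OO_X(kL)\big)\subseteq H^0\big(X,\Omega_X^{n-q}\otimes\OO_X(kK_X)\big)=0$$
for $0\leq q\leq n$. By Theorem \ref{thm:metrics}, Proposition \ref{pro:bochner} applies to $G=\OO_X(kL)$ with $h_G=h^k$, $u_j=k\varphi_j$ and $\varepsilon_j=k/j$. Hence
$$H^q\big(X,\OO_X(K_X+kL)\big)=0\quad\text{for all }q.$$
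Thus the polynomial $\ell\mapsto\chi\big(X,\OO_X(K_X+\ell rL)\big)$ vanishes at all positive integers, and so it is identically zero. But by Serre duality its value at $0$ is $(-1)^n\chi(X,\OO_X)=(-1)^n$, a contradiction.
\end{proof}

Since the case $\nu=2$ is included in Theorem \ref{thm:main}, the usual reduction, as in \cite[Proposition 2.4]{LP17}, gives Mumford's conjecture itself for fourfolds.

\begin{cor}
Conjecture \ref{con:mumford} holds in dimensions at most $4$.
\end{cor}

\begin{proof}
Let $X$ be a projective manifold of dimension at most $4$ which is not rationally connected. Then a smooth projective model $W$ of the base of its MRC fibration \cite[\S IV.5]{Kol96} has positive dimension. It is not uniruled by \cite[Corollary 1.4]{GHS03}, so $K_W$ is pseudoeffective by \cite[Corollary 0.3]{BDPP13}. By Theorems \ref{thm:mmp} and \ref{thm:general}, some $(\Omega^1_W)^{\otimes m}$ with $m\geq1$ has a nonzero section. By Remark \ref{rem:tensor}(2), so does $(\Omega^1_X)^{\otimes m}$.
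\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BDPP13]{BDPP13}
S.~Boucksom, J.-P. Demailly, M.~P\u{a}un, and Th.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[CP26]{CP26}
J.~Cao and M.~P\u{a}un, \emph{Human variations on AI mathematics}, arXiv:2611.03225.

\bibitem[Dem]{Dem}
J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier, 2012.

\bibitem[DPS01]{DPS01}
J.-P. Demailly, Th.~Peternell, and M.~Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. \textbf{12} (2001), 689--741.

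\bibitem[Eno93]{Eno93}
I.~Enoki, \emph{Kawamata--Viehweg vanishing theorem for compact K\"ahler manifolds}, Einstein metrics and Yang--Mills connections (Sanda, 1990), Dekker, New York, 1993, pp.~59--68.

\bibitem[GHS03]{GHS03}
T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[GZ05]{GZ05}
V.~Guedj and A.~Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. \textbf{15} (2005), 607--639.

\bibitem[KMM87]{KMM87}
Y.~Kawamata, K.~Matsuda, and K.~Matsuki, \emph{Introduction to the minimal model problem}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math., vol.~10, North-Holland, Amsterdam, 1987, pp.~283--360.

\bibitem[KMM92]{KMM92}
J.~Koll\'ar, Y.~Miyaoka, and S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. \textbf{1} (1992), 429--448.

\bibitem[Kol96]{Kol96}
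J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, Berlin, 1996.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, Berlin, 2004.

\bibitem[LP17]{LP17}
V.~Lazi\'c and Th.~Peternell, \emph{Rationally connected varieties -- on a conjecture of Mumford}, Sci. China Math. \textbf{60} (2017), 1019--1028; arXiv:1608.04706.

\bibitem[LP18]{LP18}
V.~Lazi\'c and Th.~Peternell, \emph{Abundance for varieties with many differential forms}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018), Art.~1.

\bibitem[NS68]{NS68}
M.~S. Narasimhan and R.~R. Simha, \emph{Manifolds with ample canonical class}, Invent. Math. \textbf{5} (1968), 120--128.

\bibitem[OAI26a]{OAI26a}
OpenAI, \emph{Minimal metrics and interior injectivity for nef adjoints}, preprint, 27 September 2026, \url{https://github.com/openai/math}.

\bibitem[OAI26b]{OAI26b}
OpenAI, \emph{Fourfold nonvanishing by minimal metrics and moving jets}, preprint, 27 September 2026, \url{https://github.com/openai/math}.

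\bibitem[OAI26c]{OAI26c}
OpenAI, \emph{Log abundance in characteristic zero}, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem[Tak97]{Tak97}
K.~Takegoshi, \emph{On cohomology groups of nef line bundles tensorized with multiplier ideal sheaves on compact K\"ahler manifolds}, Osaka J. Math. \textbf{34} (1997), 783--802.

\bibitem[Tsu11]{Tsu11}
H.~Tsuji, \emph{Canonical singular Hermitian metrics on relative canonical bundles}, Amer. J. Math. \textbf{133} (2011), 1469--1501.

\bibitem[Ver10]{Ver10}
M.~Verbitsky, \emph{Hyperk\"ahler SYZ conjecture and semipositive line bundles}, Geom. Funct. Anal. \textbf{19} (2010), 1481--1493.

\end{thebibliography}

\end{document}
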